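# Critical gravitomagnetic charge for particle acceleration by a weakly magnetized black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circular orbits of charged particles around a Taub–NUT black hole in a test magnetic field are found exactly, together with their stability against coupled radial and polar perturbations. For an electrically neutral hole, acceleration at the innermost stable circular orbit (ISCO) has a sharp threshold in the gravitomagnetic charge, $l_c\simeq0.3024M$, which is obtained in closed form. For $|l|\le l_c$ the collision energy grows as the power $1/4$ of the field, with an explicit coefficient. For $|l|>l_c$ no field can hold a stable circular orbit arbitrarily close to the horizon, and the collision energy on the accelerating branch has an explicit, field-independent upper bound. For a Manko–Ruiz parameter $0<|C|<1$ the growth law changes to the power $1/6$ and holds for one sign of the particle charge only. For $|C|\ge1$ the mechanism is absent.

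## 1 Introduction

The gravitomagnetic monopole, described by the NUT parameter $l$ (Newman et al. 1963), has not been established observationally. It is therefore useful to know which processes change qualitatively in its presence. A familiar example is geodesic motion, which takes place on cones instead of planes (Zimmerman and Shahir 1989; Kagramanova et al. 2010; Jefremov and Perlick 2016).

High-energy collisions near horizons have been widely studied since the work of Bañados et al. (2009) on extremal Kerr holes, whose limitations were discussed by Berti et al. (2009). A magnetic field can replace the rotation, because it moves the ISCO of a charged particle towards the Schwarzschild horizon (Frolov and Shoom 2010). Frolov (2012) let a particle of mass $m$ and charge $q$ at this ISCO collide with a neutral particle of energy $E_0$ arriving from infinity, and found

$$E_{\rm c.m.}\simeq \frac{2}{3^{1/8}}\,b^{1/4}\sqrt{mE_0},\qquad b=\frac{qBM}{m}\gg1. \tag{1}$$

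Igata et al. (2012) and Zaslavskii (2015) extended this scenario to equatorial orbits of rotating and "dirty" black holes.

Abdujabbarov et al. (2013) included the NUT charge in a quasi-equatorial approximation. For $E_0=m$ and $M=1$ they obtained

$$\frac{E_{\rm c.m.}}{m}\simeq0.3\left(\frac{96-l^2}{\sqrt{8+l^2}}\right)^{1/2}b^{1/4}. \tag{2}$$

They suggested that the gravitomagnetic charge rules out unlimited acceleration, although (2) is still unbounded in $b$. Bansawang and Surungan (2026) added the parameter $C$ of Manko and Ruiz (2005) and stressed that equatorial orbits generally violate the polar equation of motion. For motion constrained to the equator they found that the ISCO shrinks with $B$ and depends only weakly on $C$. They left the true conical orbits as an open problem.

Our aim is to solve that problem for arbitrary $l$, $C$ and $b$, and to decide when the accelerator works. For $C=0$ we show that the law $b^{1/4}$ survives if and only if $|l|\le l_c$, where

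$$\frac{l_c}{M}=\frac{2\sqrt{2\nu_c}}{2-\nu_c}\simeq0.3024,\qquad \nu_c=3\sqrt{2\sqrt3-3}-2\simeq0.043750 . \tag{3}$$

Below the threshold, (2) is replaced by (31). Above it, (2) is replaced by the bound (36). For $0<|C|<1$ the growth law is (45).

The hole is weakly magnetized, $|B|M\ll1$, so the field does not affect the metric. Large $b$ then means a large specific charge of the particle. Radiation reaction is neglected.

Section 2 treats the circular orbits and their stability, Section 3 the collisions, and Section 4 gives the conclusions. We use the signature $(-,+,+,+)$ and geometrized units, and assume $M>0$ and $l\ne0$. All orbits lie outside the horizon and off the axis. The decimal numbers obtained here are evaluations of closed formulas.

## 2 Circular motion of charged particles around a magnetized black hole with NUT charge

**The background.** The metric and the vector potential (Wald 1974) are

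$$ds^2=-f\,[dt-2l(\cos\theta+C)d\varphi]^2+\frac{dr^2}{f}+\Sigma\,(d\theta^2+\sin^2\theta\, d\varphi^2),\qquad A_\alpha=\frac B2\,g_{\alpha\varphi}, \tag{4}$$

where $f=\Delta/\Sigma$, $\Sigma=r^2+l^2$ and $\Delta=r^2-2Mr-l^2$. The horizon is at $r_+=M+\sqrt{M^2+l^2}$.

The case $C=0$ is the neutral hole of Abdujabbarov et al. (2013). The coordinate $t-2lC\varphi$ removes $C$ from the metric locally, but leaves a Coulomb term in $A_\alpha$. Thus $C$ has a physical effect on charged particles.

Let $\Gamma=Mr^2+2l^2r-Ml^2=\frac12\Sigma^2\,df/dr>0$, and define

$$\eta=\frac{r\Delta}{\Gamma},\qquad \mu=\frac{4l^2\Gamma}{r\Sigma^2},\qquad \chi=\frac{M\Sigma^2}{4r^2\Gamma},\qquad n=2l\sqrt{\frac f\Sigma},\qquad N=n^2=\mu\eta . \tag{5}$$

A prime denotes $\partial/\partial\sigma$, where $\sigma=\ln\Sigma$. Differentiation gives

$$f'=f/\eta,\qquad \mu'=-2(1-\chi)\mu,\qquad \eta'=1+\eta-2\chi\eta . \tag{6}$$

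At the horizon $df/dr=1/r_+$, so there

$$\eta=0,\qquad \mu=\nu\equiv\frac{2l^2}{r_+^2},\qquad \chi=\frac{2-\nu}{8},\qquad \frac f\eta=\frac{2+\nu}{4}. \tag{7}$$

The parameter $\nu\in(0,2)$ increases with $|l|/M=2\sqrt{2\nu}/(2-\nu)$.

We need three inequalities:

$$0<\chi\le\frac14,\qquad f\ge\frac{\eta}{2+\eta},\qquad \mu(1+\eta)^2\ge\nu\ \ \text{for }\eta\le1 . \tag{8}$$

The first follows from $r^2\Gamma-M\Sigma^2=l^2(2r^3-3Mr^2-Ml^2)$, because $r>2M$ and $r>|l|$. It shows that $\eta$ increases with $r$. The photon sphere is at $\eta=1$. The second follows from $2\Gamma+r\Delta-r\Sigma=2l^2(r-M)$. The third follows from $[\ln(\mu(1+\eta)^2)]'=2\chi(1-\eta)/(1+\eta)$.

**The effective potential.** Let $\mathcal E$ and $\mathcal L$ be the conserved energy and angular momentum per unit mass. Put $\beta=b/2M$, $\rho=\sqrt\Sigma\sin\theta$ and

$$e=\frac{\mathcal E}{\sqrt f},\qquad a=2\beta l\sqrt f\,(\cos\theta+C),\qquad k=\frac{\mathcal L-2l\mathcal E(\cos\theta+C)}{\rho},\qquad h=\beta\rho . \tag{9}$$

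A static observer measures the Lorentz factor $\gamma=e+a$ and the azimuthal velocity $v$ given by $\gamma v=k-h$. Since $ea+kh=\beta\mathcal L$, the motion in $(r,\theta)$ takes place on the zero level of the Hamiltonian $\frac12(fp_r^2+p_\theta^2/\Sigma+W)$, with

$$W=1-(e+a)^2+(k-h)^2=1-2\beta\mathcal L-e^2-a^2+k^2+h^2 . \tag{10}$$

As in other studies of off-equatorial motion (e.g. Kovář et al. 2010), circular orbits are the points where $W=dW=0$. We call an orbit *stable* if the Hessian of $W$ is positive semidefinite, so that marginal orbits are included. Otherwise the linearized motion has an exponentially growing mode. The ISCO is the stable circular orbit of least radius at given $b$.

Let $\psi=\pi/2-\theta$ and $z=\cot\theta$. From (6) and (9),

$$\begin{aligned}&e'=-\frac e{2\eta},&&a'=\frac a{2\eta},&&k'=-\frac k2,&&h'=\frac h2,\\ &e_{,\psi}=0,&&a_{,\psi}=nh,&&k_{,\psi}=zk-ne,&&h_{,\psi}=-zh.\end{aligned} \tag{11}$$

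The conditions $W'=W_{,\psi}=0$ are therefore

$$e^2-a^2=\eta(k^2-h^2),\qquad z(k^2-h^2)=n(ek+ah). \tag{12}$$

At such a point, one half of the Hessian in the variables $(\sigma,\psi)$ has the entries

$$\begin{aligned}H_{11}&=h^2-a^2/\eta^2-(1-\chi\eta)(k^2-h^2)/\eta,\\ H_{12}&=n(ek-ah/\eta)-z(k^2+h^2),\\ H_{22}&=(1+3z^2)k^2-(1-z^2)h^2+N(e^2-h^2)+nz(ah-3ek).\end{aligned} \tag{13}$$

**The circular orbits.** Equations (12) factorize. Dividing the first by $\gamma$ gives $e-a=\eta v(k+h)$. Since $2(ek+ah)=(e+a)(k+h)+(e-a)(k-h)$, the second becomes

$$(k+h)\,[\,2zv-n(1+\eta v^2)\,]=0 . \tag{14}$$

If $k+h=0$, then $e=a=\gamma/2$ and $h=-av$, and (13) gives

$$H_{11}=a^2(v^2-\eta^{-2}),\qquad \det H=-\frac{a^4}{\eta^2}\,[\,2zv-n(1+\eta v^2)\,]^2 . \tag{15}$$

Such an orbit is unstable unless the bracket in (14) vanishes too. Hence every stable circular orbit satisfies

$$\cot\theta=\frac{n(1+\eta v^2)}{2v},\qquad \gamma(1-\eta v^2)=2\beta\left[2l\sqrt f\,(\cos\theta+C)+\eta v\rho\right], \tag{16}$$

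with $\gamma=(1-v^2)^{-1/2}$ and $v\ne0$. Conversely, every solution of (16) is a circular orbit.

Given $r$ and $v$, the first equation fixes the cone, the second fixes the field, and (9) fixes $\mathcal E$ and $\mathcal L$. In particular, no stable circular orbit is equatorial.

**Stability for $C=0$.** In the rest of this section $C=0$, so that $a=nzh$. Define

$$c=1+N,\qquad D=2+N,\qquad U=\frac{4v^2}{(1+\eta v^2)^2},\qquad T=\eta U\le1 . \tag{17}$$

Then (16) gives

$$z^2=\frac NU,\qquad h=\frac{\gamma v\,(1-\eta v^2)}{\eta(\mu+Dv^2)},\qquad k=\frac{c\gamma v\,(1+\eta v^2)}{\eta(\mu+Dv^2)},\qquad \frac{c^2h^2}{k^2}=1-T . \tag{18}$$

Orbits with $\eta v^2\le1$ have $bv\ge0$, so the magnetic force points outwards or vanishes. We call them *repulsive*. This is the branch used in (1) and (2). The *attractive* orbits, $\eta v^2>1$, all lie outside the photon sphere.

By (12), $nek=z(k^2-ch^2)$. Inserting this in (13) gives $H_{12}=-zh^2(D+\mu)$ and $H_{22}=k^2-ch^2+z^2(k^2+ch^2)^2/k^2$. In units of $k^2/c^2$ we thus have

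$$\begin{aligned}H_{11}&=(1-T)(1-\mu^2/U)-(1-\chi\eta)(U+\mu D),\\ H_{12}&=-z(1-T)(D+\mu),\qquad H_{22}=\eta Q/U,\end{aligned} \tag{19}$$

where

$$Q=cU(U+\mu)+\mu(D-T)^2>0 . \tag{20}$$

Comparing powers of $U$ verifies the identity

$$(U-\mu^2)Q-\mu U(1-T)(D+\mu)^2=(U+\mu D)\,G,$$

where

$$G=(c+N\eta)U^2-\mu(1+\mu-2N)U-\mu^2D . \tag{21}$$

It follows that $\det H=\eta(U+\mu D)S/U^2$, with $S$ defined next. Since $H_{22}>0$, **the orbit is stable if and only if**

$$S\equiv(1-T)\,G-(1-\chi\eta)\,UQ\ \ge\ 0 . \tag{22}$$

As a check, for $l\to0$ one has $\eta=(r-2M)/M$ and $S=U^2[1-(1+3\eta/4)U]$. The marginal orbits then have $|v|=1/2$ at $r=2M$ and at $r=6M$, and $|v|\to1$ at $r=(5+\sqrt{13})M/2$. These are the values of Frolov (2012).

Criterion (22) limits the velocity. Indeed,

$$Q-G=\mu\,[(2+\mu)U+\mu(D-T)+D(D-2T)]>0 .$$

With $\chi\le1/4$, stability therefore implies $1-\eta U\ge(1-\eta/4)U$. For $\eta\le4$ this gives $U\le(1+3\eta/4)^{-1}\le(1+\eta/4)^{-2}$. The last expression is the value of $U$ at $v^2=1/4$, and $U$ increases with $v^2$ on the repulsive branch. For $\eta>4$ that branch has $v^2\le1/\eta<1/4$. Thus

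$$|v|\le\tfrac12\quad\text{on every stable repulsive orbit.} \tag{23}$$

**The critical charge.** At the horizon $S=-P_\nu(U)$, where

$$P_\nu(U)=U^3-(1-\nu)U^2+\nu(5+\nu)U+2\nu^2 . \tag{24}$$

The discriminant of this cubic is $-3\nu^2[(\nu+2)^4+54(\nu+2)^2-243]$. It vanishes at the value $\nu_c$ in (3). The double root there is

$$U_c=\frac{\nu_c(5+14\nu_c-\nu_c^2)}{2(1-17\nu_c-2\nu_c^2)}\simeq0.48622,$$

so that $P_{\nu_c}=(U-U_c)^2(U+2\nu_c^2/U_c^2)$. Moreover, $\partial_\nu P_\nu=U^2+(5+2\nu)U+4\nu>0$ for $U\ge0$. Consequently

$$\{U\ge0:\ P_\nu(U)\le0\}=\begin{cases}[U_-,U_+],&0<\nu\le\nu_c,\\ \emptyset,&\nu>\nu_c,\end{cases} \tag{25}$$

where $0<U_-\le U_+<1$ are the positive roots. They coincide only at $\nu=\nu_c$.

We also need $S$ near the critical point. Regard it as an analytic function of $(\eta,U,\nu)$. At $(0,U_c,\nu_c)$ we have $G=UQ$ and $\partial\mu/\partial\eta=-2(1-\chi)\nu$, so

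$$\begin{aligned}\partial_\eta S&=(\chi-U)G+\nu(5U^2-U^3-\nu U^2-2\nu U-\nu^2)+2(1-\chi)\nu\,\partial_\nu P_\nu\\ &\simeq-0.0508+0.0443+0.1907=0.1842,\\ \partial_\nu S&=-\partial_\nu P_\nu\simeq-2.885 .\end{aligned} \tag{26}$$

Equations (18) and (19) explain why an equatorial treatment misses the threshold. As $\eta\to0$ at fixed $U$, the orbit does approach the equator. However, $H_{12}$ is of order $\eta^{1/2}$ and $H_{22}$ is of order $\eta$. The coupling term $H_{12}^2/H_{22}$ therefore stays of the same order as $H_{11}$.

## 3 Particle collisions in the vicinity of the black hole

Let a neutral particle of mass $m_0$ and energy $E_0$ come from infinity and hit the orbiting particle. If $p_{\hat\varphi}$ is its azimuthal momentum in the static frame, then

$$E_{\rm c.m.}^2=m^2+m_0^2+2m\gamma\left(\frac{E_0}{\sqrt f}-v\,p_{\hat\varphi}\right),\qquad |p_{\hat\varphi}|\le\frac{E_0}{\sqrt f}. \tag{27}$$

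Along Taub–NUT geodesics $K=\Sigma(p_{\hat\theta}^2+p_{\hat\varphi}^2)$ is conserved, and the radial equation is $\dot r^2=E_0^2-f(m_0^2+K/\Sigma)$ (Kagramanova et al. 2010). Geodesics with $K=0$ reach every orbit, so the collision is always possible.

A particle that has crossed the photon sphere has $K\le E_0^2(\Sigma/f)_{\eta=1}$, so $p_{\hat\varphi}$ is bounded near the horizon. For fixed $m$, $m_0$ and $E_0$, therefore,

$$E_{\rm c.m.}^2=\frac{2mE_0\gamma}{\sqrt f}\,[1+o(1)]\qquad(\eta\to0). \tag{28}$$

**Subcritical charge: $C=0$, $|l|\le l_c$.** Take any sequence of stable orbits with $\eta\to0$. By (22), (23) and (25), all limit points of $U$ lie in $[U_-,U_+]$. Then $z\to0$, and (7) and (18) give

$$|b|\,f=\frac{M}{r_+}\,\Phi(U)\,[1+o(1)],\qquad \Phi(U)=\frac{2\sqrt{1+\nu/2}}{U+2\nu}\sqrt{\frac{U}{4-U}} . \tag{29}$$

Conversely, fix $U\in(U_-,U_+)$. Then $S>0$ for all small $\eta>0$. By (26), the same holds for $U=U_c$ when $\nu=\nu_c$. Along such a family $|b|$ is continuous and tends to infinity, and the sign of $b$ is that of $v$. Hence the family contains a strictly stable orbit for every sufficiently large $|b|$.

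The function $\Phi$ decreases wherever $U(2-U)>4\nu$. This holds on $[U_-,U_+]$, because $P_\nu(U)\le0$ implies $U(1-U)>5\nu$. At fixed large $|b|$, equation (29) keeps stable orbits away from the horizon. The stability conditions are closed, so the least radius is attained. By (29), the orbit attaining it has $U\to U_+$.

Using $r-r_+\simeq r_+f$ and $\gamma^2\to4/(4-U_+)$, we obtain for $|b|\to\infty$

$$r_{\rm ISCO}-r_+=\frac{M\,\Phi(U_+)}{|b|}\,[1+o(1)], \tag{30}$$

$$\boxed{E_{\rm c.m.}=\alpha\,|b|^{1/4}\sqrt{mE_0}\,[1+o(1)],\qquad \alpha^4=\frac{16\,(U_++2\nu)}{(1-\nu/2)\sqrt{(1+\nu/2)\,U_+(4-U_+)}}} \tag{31}$$

Table 1 lists some values. For small $l$ one has $U_+=1-6\nu+O(\nu^2)$, and

$$\alpha=\frac{2}{3^{1/8}}\left[1-\frac{7l^2}{32M^2}+O(l^4/M^4)\right].$$

Thus (1) is recovered at $l=0$. The leading relative correction is six times the one implied by (2).

*Table 1. The strong-field ISCO for $C=0$ and $|l|\le l_c$.*

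| $l/M$ | 0 | 0.1 | 0.2 | 0.3 | $l_c/M$ |
|---|---|---|---|---|---|
| $U_+$ | 1 | 0.969 | 0.866 | 0.548 | 0.486 |
| $\Phi(U_+)$ | 1.155 | 1.156 | 1.167 | 1.270 | 1.311 |
| $\alpha$ | 1.743 | 1.739 | 1.724 | 1.653 | 1.633 |

**Supercritical charge: $C=0$, $|l|>l_c$.** We now turn the horizon condition (25) into a bound that holds at every field strength.

Consider a stable orbit with $\eta\le1$, so that $T<1$. Put

$$\lambda=1-\frac\eta4\in\left[\tfrac34,1\right),\qquad V=\frac{U}{1-T},\qquad w=\frac\mu V .$$

Then $\mu/U=w+N$. By (8) and (22),

$$\frac{G}{cU^2}\ge\lambda\,\frac{Q}{c(1-T)U}.$$

On the right, $(D-T)^2=[c+(1-T)]^2\ge4c(1-T)$, so the fraction is at least $V+\mu+4w+4N$. On the left, $1+\mu-2N\ge0$, because $N\le\mu$ and $N\le4l^2r^2/\Sigma^2\le1$. Replacing $\mu/U$ by $w$ can therefore only increase the left side. Since $4\lambda N-N\eta/c\ge2N$, we find

$$1-\frac{1+\mu-2N}{c}\,w-\frac Dc\,w^2\ \ge\ \lambda(V+\mu+4w)+2N . \tag{32}$$

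In particular $\lambda(V+4w)\le1$, which gives $w\le1/3$ and $\mu=Vw\le1/9$.

The left side of (32) equals

$$1-(1+\mu)w-2w^2+\frac Nc\,[(3+\mu)w+w^2],$$

and the last bracket is at most $31/27<2$. Hence

$$1-(1+\mu)w-2w^2\ge\lambda(V+\mu+4w). \tag{33}$$

Set $\tilde V=\lambda V$, $\tilde\mu=\lambda^2\mu$ and $\tilde w=\tilde\mu/\tilde V=\lambda w$. Because $\lambda<1$, (33) implies

$$1-(1+\tilde\mu)\tilde w-2\tilde w^2\ge\tilde V+\tilde\mu+4\tilde w .$$

This is exactly the inequality $P_{\tilde\mu}(\tilde V)\le0$. By (25),

$$\mu\,(1-\eta/4)^2\le\nu_c . \tag{34}$$

Together with the last inequality in (8), this gives $(1+\eta)/(1-\eta/4)\ge R$, where $R=\sqrt{\nu/\nu_c}>1$. Therefore **every stable circular orbit, for every $b$, satisfies**

$$\eta\ge\eta_*\equiv\min\left\{1,\ \frac{4(R-1)}{R+4}\right\},\qquad f\ge f_*\equiv\frac{\eta_*}{2+\eta_*}. \tag{35}$$

By (23), $\gamma(1+|v|)\le\sqrt3$ on the repulsive branch. Equation (27) then yields, for all stable repulsive orbits and all $b$,

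$$\boxed{E_{\rm c.m.}^2\le m^2+m_0^2+2mE_0\sqrt{3/f_*}} \tag{36}$$

In a strong enough field this branch has no stable orbits at all. For $\eta v^2\le1$, equation (18) and $\sin^{-2}\theta=1+z^2$ give

$$\beta^2\Sigma=\gamma^2\,\frac{(1-\eta v^2)^2\,[v^2+N(1+\eta v^2)^2/4]}{(N+D\eta v^2)^2}\le\gamma^2\,\frac{v^2+N/4}{N^2+4N\eta v^2}\le\frac{\gamma^2}{4N\eta_*}.$$

Since $\gamma^2\le4/3$ and $N\Sigma=4l^2f$, a stable repulsive orbit can exist only if

$$|b|\le\frac{M}{|l|\sqrt{3f_*\eta_*}} . \tag{37}$$

The attractive branch does not restore the acceleration. There $f>1/3$ by (8), and $a=nzh<0$ by (16) and (18). Hence $\gamma<\mathcal E/\sqrt f$, and (27) gives

$$E_{\rm c.m.}^2\le m^2+m_0^2+12\,m\mathcal E\,E_0 . \tag{38}$$

A large collision energy on this branch thus requires a large conserved energy from the outset.

Table 2 compares (36) and (37) with the earlier values. For $m_0=E_0=m$ and any $|l|\ge0.94M$, the bound (36) is $E_{\rm c.m.}\le2\sqrt2\,m$.

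*Table 2. Bounds for stable repulsive orbits with $C=0$ and $m_0=E_0=m$, rounded upwards.*

| $l/M$ | 0.4 | 0.6 | 0.8 | 1.0 | 4.52 |
|---|---|---|---|---|---|
| $E_{\rm c.m.}/m$, Abdujabbarov et al. (2013) | $1.738b^{1/4}$ | $1.725b^{1/4}$ | $1.708b^{1/4}$ | $1.688b^{1/4}$ | $1.129b^{1/4}$ |
| Upper bound (36) on $E_{\rm c.m.}/m$ | 3.59 | 3.04 | 2.89 | 2.83 | 2.83 |
| Upper bound (37) on $\lvert b\rvert$ | 9.46 | 2.61 | 1.42 | 1 | 0.23 |

The constants in (36) and (37) are not optimal, but the exact ceiling can be found near the threshold. Let $\delta=|l|/l_c-1\to0^+$. Stable orbits with $\eta\to0$ must then have $U\to U_c$.

Near this point $S$ has a nondegenerate maximum in $U$. By (26) and the implicit function theorem, the maximum is nonnegative precisely for $\eta\ge\eta_{\min}\simeq15.67(\nu-\nu_c)$. We also have $\nu-\nu_c\simeq2\nu_c\,\delta\,(2-\nu_c)/(2+\nu_c)$. The least value of $f$ is therefore $f_{\min}\simeq0.670\,\delta$, and there $\gamma\to2/\sqrt{4-U_c}\simeq1.067$. By (28), the supremum over all fields and all stable repulsive orbits is

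$$\sup E_{\rm c.m.}\simeq1.61\left(\frac{|l|}{l_c}-1\right)^{-1/4}\sqrt{mE_0}. \tag{39}$$

The bound (36) diverges with this same exponent.

**Nonvanishing Manko–Ruiz parameter.** Now let $C\neq0$. By (15), a stable orbit with $\eta<1$ has $k+h\ne0$, so we may define $Z=\gamma/[\eta(k+h)]$. In units of $(k+h)/2$,

$$e=\eta(Z+v),\qquad a=\eta(Z-v),\qquad k=1+\eta vZ,\qquad h=1-\eta vZ .$$

Comparison with (9) gives

$$\cos\theta+C=\frac{\eta\,(Z-v)\sin\theta}{n\,(1-\eta vZ)},\qquad \beta\rho=\frac{\gamma\,(1-\eta vZ)}{2\eta Z}. \tag{40}$$

Substitute $e,a,k,h$ in (13), with $z$ taken from (16). In units of $(k+h)^2/4$ the result is

$$\begin{aligned}H_{11}&=1-v^2-2\eta'vZ-(1-\eta^2v^2)Z^2,\\ -\frac vn\,H_{12}&=1-v^2+(1-\eta)(1+\eta v^2)\,vZ-\eta v^2(1-\eta^2v^2)Z^2,\\ \frac{v^2}{N}\,H_{22}&=1-v^2+2\Big(\frac2\mu+\eta+\eta^2\Big)v^3Z-\eta^2v^4(1-\eta^2v^2)Z^2 .\end{aligned} \tag{41}$$

Take a sequence of stable orbits with $\eta\to0$. The condition $H_{11}\ge0$ keeps $Z$ bounded. Since $n^2=\mu\eta$ and $\mu\to\nu>0$, equation (40) gives $\cos\theta\to-C$. This already excludes $|C|>1$.

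For $0<|C|\le1$, $|z|$ stays away from zero, so $v\to0$ by (16). Then (41) gives

$$\frac{v^2}{N}\det H=-4vZ-Z^2+o(|vZ|+Z^2). \tag{42}$$

Writing $Z=-\zeta v$, we see that stability requires $0<\zeta\le4+o(1)$. With (16), the first equation in (40) becomes

$$\cos\theta+C=-\eta\sin^2\theta\;\frac{(1+\zeta)(1+\eta v^2)}{2\cos\theta\,(1+\eta\zeta v^2)} . \tag{43}$$

For $|C|=1$ this contradicts $|\cos\theta+C|\ge\frac12\sin^2\theta$. For $0<|C|<1$, the second equation in (40), together with (7) and (16), gives

$$b\,f^{3/2}=\frac{(2+\nu)\,MC}{4\zeta\, l\,(1-C^2)}\,[1+o(1)] . \tag{44}$$

In particular $blC>0$. We conclude that **if $|C|\ge1$, or if $0<|C|<1$ and $blC\le0$, stable circular orbits stay outside a neighbourhood of the horizon that does not depend on $b$.**

In the remaining case the orbits do exist. Fix $\zeta\in(0,4)$, and regard (43) and $2zv=n(1+\eta v^2)$ as equations for $(\theta,v)$. At $n=\eta=0$ they have the solution $\cos\theta=-C$, $v=0$, with nonzero Jacobian. They are therefore solvable for all small $\eta$, and (40) defines the field.

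By (41) and (42) these orbits are strictly stable. By (44) and continuity they occur for all large $|b|$ with $blC>0$. Equation (44) also shows that the innermost orbit has $\zeta\to4$. Since $\gamma\to1$, (28) gives at the ISCO

$$\boxed{E_{\rm c.m.}=2\left[\frac{2\,b\,l\,(1-C^2)}{(2+\nu)\,MC}\right]^{1/6}\sqrt{mE_0}\;[1+o(1)]} \tag{45}$$

as $|b|\to\infty$. This holds for every $l\ne0$, provided $0<|C|<1$ and $blC>0$.

## 4 Conclusion

We have solved the circular-orbit problem for charged particles around a weakly magnetized Taub–NUT black hole, without an equatorial constraint or an expansion in $l$.

For the neutral hole, the suggestion of Abdujabbarov et al. (2013) that gravitomagnetic charge stops unlimited acceleration is correct precisely when $|l|>l_c\simeq0.3024M$. The orbits near the horizon are then unstable against coupled radial and polar perturbations. The effect is large. For $l=0.4M$ and $b\sim10^{11}$, which is typical of electrons near a stellar-mass hole (Frolov 2012), formula (2) predicts $E_{\rm c.m.}\sim10^3m$. In fact, no stable repulsive orbit yields more than $3.59m$, and none exists for $|b|>9.46$.

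For $|l|\le l_c$ the acceleration persists, with the coefficient (31). The parameter $C$, whose effect on constrained equatorial orbits was found to be small, is decisive in a strong field. It either changes the exponent from $1/4$ to $1/6$ or removes the near-horizon stable orbits.

These results concern collisions in which the charged particle follows a stable circular orbit. They do not restrict near-horizon collisions on other trajectories, such as those considered by Zaslavskii (2014).
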